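\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathbb D}}
\renewcommand{\S}{{\mathbb S}}
\newcommand{\Cb}{\overline{\mathbb C}}
\def\boM{{\mathcal M}}
\def\boR{{\mathcal R}}
\def\boL{{\mathcal L}}
\def\boN{{\mathcal N}}
\def\WZ{{\rm WZ}}
\def\dist{{\rm dist}}
\def\cqfd{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\title{Constant mean curvature $k$-noids with prescribed conformal type and large necks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\em Abstract: we prove that every sphere with $k$ punctures is the conformal type of an Alexandrov-embedded constant mean curvature surface in which $k-1$ necksizes are prescribed arbitrarily, provided their sum is less than $2\pi$. The constant $2\pi$ is optimal, and the last necksize cannot be prescribed.}
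\bigskip

\section{Introduction}
Consider an Alexandrov-embedded surface in $\R^3$ with constant mean curvature one (CMC-1), genus zero and $k$ ends. Such a surface is called a $k$-unduloid. Each end is asymptotic to a Delaunay unduloid \cite{KKS} and therefore has a {\em necksize} $n\in(0,\pi]$, the circumference of a neck, with $n=\pi$ for the cylinder. Conformally, the surface is a sphere with $k$ punctures. The conformal type and the necksizes make up $3k-6$ parameters, which is the expected dimension of the moduli space \cite{KMP}. Kusner \cite{Ku} asked which necksizes occur for a given conformal type.
\medskip

From the point of view of the DPW method \cite{DPW}, this is a question about the Monodromy Problem. Traizet \cite{T1} solved that problem on the $k$-punctured sphere, without symmetry, for ends of small weight. For large necks there is a complete theory when the surface has a mirror plane containing the axes of all ends \cite{GKS1,GKS2}. The punctures then lie on a circle. To our knowledge, all the surfaces without symmetry obtained so far come from perturbation arguments. We prove the following global result.

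\begin{theorem}
\label{theorem1}
Let $p_1,\cdots,p_k$ be $k\geq 3$ distinct points of the Riemann sphere $\Cb$, and let $n_1,\cdots,n_{k-1}\in(0,\pi]$ satisfy
$$n_1+\cdots+n_{k-1}<2\pi.$$
Then there exists a conformal, Alexandrov-embedded CMC-1 immersion of $\Cb\setminus\{p_1,\cdots,p_k\}$ whose end at $p_j$ has necksize $n_j$ for $1\leq j\leq k-1$.
\end{theorem}

The bound depends neither on $k$ nor on the position of the punctures. For instance, every conformal type carries a surface with $k-1$ equal necks of any size below $2\pi/(k-1)$. It also carries one with a cylindrical end and $k-2$ equal necks of any size below $\pi/(k-2)$. Theorem \ref{theorem1} is optimal in two senses.

\begin{theorem}
\label{theorem2}
Let $k\geq 4$.
\begin{enumerate}[1.]
\item Let $p_1=0$, $p_2=\infty$ and $|p_3|=\cdots=|p_k|=1$. For $t>0$ small enough, no $k$-unduloid of this conformal type has $n_1=n_2=\pi$ and $n_3=\cdots=n_{k-1}=t$. So $2\pi$ cannot be replaced by a larger constant.
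\item There exist a conformal type and numbers $n_1,\cdots,n_k$, with sum less than $2\pi$ and each less than the sum of the others, such that no $k$-unduloid has this conformal type and these necksizes.
\end{enumerate}
\end{theorem}

The numbers in Point 2 are the side lengths of a convex spherical polygon, so by \cite{GKS2} they are the necksizes of a $k$-unduloid of some other conformal type. Hence the answer to Kusner's question does depend on the conformal type, and is not given by the inequalities of Biswas \cite{Bi} alone. We do not describe the set of admissible necksizes completely, and we make no claim about uniqueness or embeddedness. Earlier work is related to ours as follows.
\begin{enumerate}[1.]
\item For $k=3$, Theorem \ref{theorem1} follows from the classification of Gro{\ss}e-Brauckmann, Kusner and Sullivan \cite{GKS1}. For the DPW construction of $3$-noids, see \cite{DW,SKKR}. The difficulties of that method for $k\geq 4$ are discussed in \cite{GPS}.
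\item Surfaces with small necks are constructed in \cite{Ka,MP,T1,T2}.
\item Mazzeo, Pacard and Pollack \cite{MPP} and Kusner \cite{Ku} proved that every conformal type occurs. Both proofs attach ends whose necksizes lie below an unspecified threshold.
\item Large necks are obtained by Gro{\ss}e-Brauckmann \cite{GB} under strong symmetry assumptions, and by Ratzkin \cite{Ra} for nearly degenerate conformal types.
\end{enumerate}
\medskip

The proof is a degree argument. Kusner showed that the map (conformal type, necksizes) is proper and observed that its degree is zero. Three ingredients get around this.
\begin{enumerate}[1.]
\item We replace the last necksize by a circle-valued function, built from the monodromy over the whole unit circle of spectral parameters. The constant $2\pi$ enters through an elementary fact: a closed curve in $\S^3$ shorter than $2\pi$ cannot contain two antipodal points.
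\item When $k$ is a power of $2$, a parity argument in the spirit of Smith theory reduces the computation of the degree to one symmetric surface, which is provided by \cite{GKS2}. Symmetry groups are used in a similar way to count minimal surfaces in \cite{HMW}.
\item We describe the limits of $k$-unduloids when some necksizes go to zero. This gives the required compactness, the other values of $k$, and Theorem \ref{theorem2}.
\end{enumerate}

\section{Background}
\subsection{$k$-unduloids}
\label{section-unduloids}
Let $\Sigma=\Cb\setminus\{p_1,\cdots,p_k\}$ with $k\geq 1$. A conformal immersion $f:\Sigma\to\R^3$ is CMC-1 if $\Delta f=2f_x\times f_y$. Its normal $N$ is the unit vector in the direction of $f_x\times f_y$, and we write $*df=f_x\,dy-f_y\,dx=-N\times df$.

\begin{definition}
The CMC-1 immersion $f$ is a $k$-unduloid if it extends to a proper immersion of a connected $3$-manifold $W$ with boundary $\Sigma$, such that $N$ points into $W$. We give $W$ the induced flat metric.
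\end{definition}

We use the following known facts.
\begin{enumerate}[1.]
\item We have $k\geq 2$, each end is exponentially asymptotic to an unduloid, and $f$ is an unduloid if $k=2$ (\cite{Me,KKS}; see Remark 1.7 in \cite{KMP}). The manifold $W$ is a handlebody (see Section 2.1 in \cite{GKKRS}), here of genus zero. So every properly embedded disk separates $W$.
\item The 1-form $*df-f\times df$ is closed. Its integral $F_j$ on a small positive circle around $p_j$ is the force of the end \cite{KKS}. We have
\begin{equation}
\label{eq-force}
|F_j|=n_j\left(1-\frac{n_j}{2\pi}\right),\qquad \sum_{j=1}^kF_j=0.
\end{equation}
\item There is a constant $C_k$, depending only on $k$, such that
\begin{equation}
\label{eq-area}
{\rm Area}\big(f^{-1}(B(x,R))\big)\leq C_kR\quad\mbox{ for all $x\in\R^3$ and $R\geq 1$.}
\end{equation}
This combines the enclosure theorem and the area estimate of Korevaar and Kusner \cite{KK}. For the Alexandrov-embedded case, see Section 4 in \cite{GKS1} and Section 3 in \cite{Ku}.
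\end{enumerate}

\subsection{The moduli space}
For $k\geq 3$, let $\boM_k$ be the space of $k$-unduloids with labelled ends, up to reparametrisation and orientation preserving rigid motions. Let $\boR_k$ be the space of $k$-tuples of distinct points of $\Cb$ up to M\"obius transformations. It is a connected manifold of dimension $2k-6$.

\begin{theorem}[Kusner \cite{Ku}]
\label{theorem-kusner}
The map $\Phi:\boM_k\to\boR_k\times(0,\pi]^k$ given by the conformal type and the necksizes is continuous and proper.
\end{theorem}

A $k$-unduloid is nondegenerate if it has no nonzero $L^2$ Jacobi field. The Lyapunov--Schmidt reduction in Section IV of \cite{KMP} describes $\boM_k$ locally as the zero set of a real analytic map from an open subset of $\R^{3k-6+\ell}$ to $\R^\ell$. The cokernel of the linearised equation is the space of $L^2$ Jacobi fields, so this map is a submersion exactly at the nondegenerate surfaces. In particular $\boM_k$ is locally path connected. In Appendix \ref{appendix-degree} we derive from this description a degree mod 2 for continuous maps from $\boM_k$ to manifolds of dimension $3k-6$.

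\subsection{The monodromy}
We identify $\R^3$ with the imaginary quaternions and $SU(2)$ with the unit sphere $\S^3$. For $\tau\in\R/2\pi\Z$, let
$$\alpha_\tau=\tfrac12\big(\sin\tau\;df-(1-\cos\tau)*df\big).$$
The forms $d*df$, $df\wedge df$ and $*df\wedge *df$ are all equal to $2f_x\times f_y\,dx\wedge dy$, and $df\wedge *df+*df\wedge df=0$. Hence $d\alpha_\tau+\alpha_\tau\wedge\alpha_\tau=0$. The solutions $P_\tau$ of $dP_\tau=P_\tau\alpha_\tau$ are, up to gauge, the unitary frames of the DPW method, with spectral parameter on the unit circle. The map $P_\pi$ is the conjugate cousin of \cite{GKS1}. For the unit sphere centered at the origin, one solution is
\begin{equation}
\label{eq-sphere}
P_\tau=\exp(\tau f/2).
\end{equation}
Given a loop $c$ in $\Sigma$, solve the equation along $c$ with initial value $1$. The final value is the monodromy $M_\tau(c)$. Since $|\alpha_\tau|\leq|df|$, the path $P_\tau$ is not longer than $f\circ c$. A loop $c$ going once around $p_j$ is freely homotopic to the far necks of the end, so
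\begin{equation}
\label{eq-angle}
\dist(1,M_\tau(c))\leq n_j,\quad\mbox{ with equality if $\tau=\pi$.}
\end{equation}
The equality holds because, along a neck of an unduloid, $\alpha_\pi$ is a constant unit vector times the element of length.

\subsection{Coplanar surfaces}
A $k$-unduloid is coplanar if it has a mirror plane containing the axes of the ends. Let $\boM_k'\subset\boM_k$ be the set of coplanar surfaces with ends labelled in cyclic order. Let $e$ be a unit normal to the mirror plane. On one half of the surface, the map
$$\Pi=P_\pi\,e\,P_\pi^{-1}$$
is an immersion into $\S^2$ in the interior and is constant on each of the $k$ boundary curves. It induces a {\em $k$-point metric}: a spherical metric on the open disk whose completion adds exactly $k$ points.

\begin{theorem}[\cite{GKS2,GKKRS}]
\label{theorem-coplanar}
Coplanar $k$-unduloids are nondegenerate. The above construction is a bijection from $\boM_k'$ to the set of $k$-point metrics. The polygon of the $k$ boundary values of $\Pi$, up to rotation, is a local coordinate on the $(2k-3)$-manifold $\boM'_k$, and its side lengths are the necksizes.
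\end{theorem}

A $k$-point metric is a simply connected surface spread over the sphere with $k$ logarithmic branch points and no other singularity. By Nevanlinna's theorem \cite{Ne}, such metrics are exactly those induced by meromorphic functions on $\C$ whose Schwarzian derivative is a polynomial of degree $k-2$.

\section{Limits of $k$-unduloids}
\subsection{The maximum principle}
\begin{proposition}
\label{proposition-cap}
Let $f$ be a $k$-unduloid, $e$ a unit vector, $h=\langle f,e\rangle$ and $C$ a compact component of $\{h\geq s\}$. Then $\langle N,e\rangle<0$ on $C\cap\{h>s\}$, and $h\leq s+1$ on $C$. Consequently, if the boundary of a compact domain of $\Sigma$ is mapped into $B(x,r)$, the domain is mapped into $\overline B(x,r+1)$.
\end{proposition}
Proof: this is Alexandrov reflection, as in \cite{Me,KKS}. Decrease $t$ from $\max_Ch$ as long as the following holds at each $z\in C$ with $h(z)>t$. We have $\langle N,e\rangle<0$, and the segment from $f(z)$ to its mirror image in the plane of height $t$ lifts to a path which starts at $z$ and then stays in the interior of $W$.

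If the process stops at some $t>s$, the reflected cap touches $\partial W$ from inside, either at an interior point or at a boundary point where $\langle N,e\rangle=0$. By the maximum principle or Hopf's lemma, a component of the cap and its mirror image then form a closed surface in $\Sigma$, which is impossible. This proves the first statement.

Next, $h+\langle N,e\rangle$ has Laplacian $(2-|A|^2)\langle N,e\rangle\geq 0$ on $C$, so it is at most $s$. This gives $h\leq s+1$. For the last statement, use all planes tangent to the ball.\cqfd

We also use the following {\em sliding principle}. Let $(S_s)$ be a family of compact immersed surfaces with fixed boundary, which move to the side of their normal and have mean curvature greater than $-1$ for this normal. Assume that $S_0$ lifts to the interior of $W$, or lifts to $\partial W$ with normal $N$. Then the whole family lifts to $W$, and the points that have moved lift to the interior. Indeed, at a first contact $\partial W$ would lie ahead of $S_s$ and have mean curvature $-1$ for the normal of $S_s$.

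\subsection{A gradient estimate}
\begin{proposition}
\label{proposition-gradient}
There is a constant $C$, depending only on $k$, such that if the unit disk $\D$ is conformally embedded in the domain of a $j$-unduloid $f$ with $j\leq k$, then $|df(0)|\leq C$.
\end{proposition}
Proof: we first bound the area of $\{|z|\leq\frac12\}$. Let $r=|f-f(0)|$ and let $D=r(z_1)$ be its maximum on this disk. We may assume $D\geq 1$. Let $a(R)$ and $b(R)$ be the lengths of $\D\cap\{r=R\}$ for the induced metric and the flat metric. By \eqref{eq-area}, the coarea formula and the Cauchy--Schwarz inequality,
$$\int_0^Da(R)\,dR\leq C_kD,\qquad\int_0^Db(R)\,dR\leq(\pi C_kD)^{1/2}.$$
So there is a regular value $R\in[D/3,2D/3]$ with $a(R)\leq 9C_k$ and $b(R)\leq 9(\pi C_k/D)^{1/2}$. If $D$ is large, then $b(R)<\frac14$. Some component of the level set is then a closed curve bounding a disk in $\D$ which contains $0$ or $z_1$. The image of this curve is at distance at least $D/3$ from $f(0)$ and from $f(z_1)$, so $D/3\leq 9C_k+1$ by Proposition \ref{proposition-cap}. Thus $D$ is bounded, and so is the area.

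Now assume that $|df_m(0)|\to\infty$ for some sequence. Rescale the domain at a maximum point of $(\frac12-|z|)|df_m|$. After translations, a subsequence converges smoothly to a nonconstant solution $g:\C\to\R^3$ of $\Delta g=2g_x\times g_y$ with finite area. By the appendix of \cite{BC}, $g$ is a rational map onto a unit sphere, which we center at the origin. Let $e=-g(\infty)$. For large $m$, the set $\{\langle f_m,e\rangle\geq-\frac12\}$ has a compact component containing points where $\langle N,e\rangle>0$. This contradicts Proposition \ref{proposition-cap}.\cqfd

\subsection{The limit surface}
\begin{proposition}
\label{proposition-limit}
Let $f_m$ be $k$-unduloids whose punctures converge to distinct points $p_1,\cdots,p_k$ and whose necksizes converge to $n_1,\cdots,n_k\in[0,\pi]$. After translations, a subsequence converges smoothly on compact subsets of $\Cb\setminus\{p_1,\cdots,p_k\}$ to a map $f$. Moreover:
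\begin{enumerate}[1.]
\item If all $n_j$ are zero, $f$ is constant or extends to a conformal diffeomorphism from $\Cb$ to a unit sphere.
\item Otherwise, $f$ extends to an Alexandrov-embedded CMC-1 immersion of $\Cb\setminus\{p_j:n_j>0\}$, with necksize $n_j$ at each remaining puncture $p_j$.
\end{enumerate}
\end{proposition}
Proof: the convergence follows from Proposition \ref{proposition-gradient} and elliptic regularity. The forces converge to the corresponding integrals for $f$. So if $f$ is constant, all $n_j$ vanish by \eqref{eq-force}.

Assume that $f$ is not constant. Call $p_j$ {\em removable} if $f$ has finite area near $p_j$. In this case $f$ is a weak solution across $p_j$, hence smooth \cite{We}, and $n_j=0$. Let $\Sigma_\infty$ be the complement in $\Cb$ of the non-removable punctures.

Fix $z_0\in\Sigma_\infty$. Then $f_z$ is $(z-z_0)^{d-1}$ times a smooth nonvanishing vector, for some $d\geq 1$, and $N$ extends smoothly to $z_0$. Choose coordinates $x=(y,x_3)\in\R^2\times\R$ with $f(z_0)=0$ and $N(z_0)=e_3$. A punctured neighborhood of $z_0$ is the graph of a function $v$ on the $d$-fold cover of a punctured disk $0<|y|\leq r_1$, and
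$$|v|/|y|+|\nabla v|+|y|\,|\nabla^2v|\to 0\quad\mbox{ as }y\to 0.$$
Over compact subsets of this cover, $f_m$ parametrises the graph of a function $v_m$, and $v_m\to v$ smoothly. Let $W_m$ be the manifold bounded by $f_m$.

\begin{claim}
\label{claim-shell}
We have $d=1$. There is $r>0$ such that, for any $r'\in(0,r)$ and $m$ large, the part of the shell $r'\leq|x|\leq r$ which lies above the graph of $v_m$ lifts to $W_m$. This lift meets $\partial W_m$ only along the graph.
\end{claim}
Proof: let $\chi$ be a cutoff function equal to $1$ on $[0,r_1/2]$ and vanishing at $r_1$. For small $a,\delta>0$ define
$$h_a=\delta\sqrt a\,\big(\sqrt{|y|}-\sqrt a\big)\,\chi(|y|)\quad\mbox{ for }a\leq|y|\leq r_1.$$
Where $\chi=1$ we have $\Delta h_a>0$, $|\nabla^2h_a|\leq C\Delta h_a$ and $|\nabla h_a|=2|y|\Delta h_a\leq\delta/2$. Denoting by $H$ the upward mean curvature of a graph, we obtain for $s\in[0,1]$
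$$2H(v_m+sh_a)-2H(v_m)\geq s\,\Delta h_a\,\big(1-C(\delta+|\nabla v_m|+|y|\,|\nabla^2v_m|)\big).$$
This is nonnegative if $\delta$ and $r_1$ are fixed small enough and $m$ is large. Where $\chi\neq 1$, the function $h_a$ is $C^2$-small for small $a$. By the sliding principle, the region between $v_m$ and $v_m+h_a$ lifts to $W_m$.

Now $h_a=\delta|y|/4$ at $|y|=4a$. So on any compact range of small radii, and for $m$ large, the region between the graph of $v_m$ and the cone $x_3=\delta|y|/8$ lifts to $W_m$. (Everything takes place on the $d$-fold cover around the vertical axis.)

Next we close the cone, in the spirit of the half-space theorem \cite{HM}. Let $\vartheta_0$ be its elevation angle. Consider the surfaces of revolution whose elevation angle at $|x|=e^t$ is $\vartheta_0+s\beta(t)$, for $0\leq s<\frac\pi2-\vartheta_0$. Here $\beta$ has compact support, takes values in $[0,1]$ and equals $1$ on $[\log r',\log r]$.

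If $|\beta'|+|\beta''|$ is small compared to $\vartheta_0$, the curvature of the parallels toward the axis is at least $\sin(\vartheta_0/2)/|x|$, and it dominates the curvature of the meridians. So these surfaces have positive mean curvature toward the axis. We choose $r$ so small that the support of $\beta$ stays in the range of small radii above. By the sliding principle, the required part of the shell, minus the axis, lifts to $W_m$ from its $d$-fold cover.

Since $W_m$ is complete, this lift has a limit at each point of the axis. The immersion of $W_m$ is injective near the limit point. Hence that point is interior, the lift extends across the axis, and the lift is invariant under the deck transformations of the cover. Distinct sheets of the graph of $v_m$ are disjoint in $\partial W_m$, so $d=1$.\cqfd

Thus $f$ is an immersion of $\Sigma_\infty$. If $\Sigma_\infty=\Cb$, Hopf's theorem gives Point 1. Assume from now on that $\Sigma_\infty\neq\Cb$.

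Let $p_j$ be non-removable. By Proposition \ref{proposition-gradient}, all small circles around the corresponding puncture of $f_m$ have images of length at most some constant $L$. Fix one of them, $c_0$, and let $R$ be so large that $f(c_0)\subset B(0,R)$. By \eqref{eq-area}, $f$ is unbounded near $p_j$. So some smaller circle $c_1$ has a point mapped outside $\overline B(0,R+L+2)$.

For large $m$, no circle $c_2$ inside $c_1$ has an image under $f_m$ meeting $B(0,R)$. Otherwise Proposition \ref{proposition-cap} would fail for the annulus between $c_0$ and $c_2$. Hence $f$ is proper, and the $f_m$ are uniformly proper near the non-removable punctures.

At each removable puncture, Claim \ref{claim-shell} provides a disk properly embedded in $W_m$, namely the lift of the part of the sphere $|x|=r$ above the graph of $v_m$. We choose the radii so that these spheres are disjoint or equal. The disks are then disjoint, and each separates $W_m$. Discard the side which contains the end. Replace it by the part of the ball above a graph which agrees with $v_m$ near its boundary and converges smoothly to $v$.

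We obtain complete flat manifolds $W'_m$, immersed in $\R^3$. Their boundaries have mean curvature at least $\frac12$, are uniformly proper, and converge smoothly to $f$ on compact subsets of $\Sigma_\infty$. Sliding small bumps shows that each compact subset of $\Sigma_\infty$ has a collar in $W'_m$ of width independent of $m$. So the $W_m'$ have bounded geometry at bounded distance from a base point on the boundary.

A subsequence therefore converges, as pointed manifolds, to a complete flat manifold $W$ with boundary $\Sigma_\infty$, with an isometric immersion extending $f$. Every point of $W$ is within distance $2$ of $\partial W$, by the lower bound on the mean curvature. Since $f$ is proper, the immersion of $W$ is proper. So $f$ is Alexandrov-embedded. Its ends have nonzero forces, and \eqref{eq-force} identifies their necksizes with the $n_j$.\cqfd

\subsection{Ends which disappear}
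\begin{proposition}
\label{proposition-small}
In Proposition \ref{proposition-limit}, assume that $f$ is not constant and $n_j=0$. Let $F_{j,m}$ be the force of the $j$-th end of $f_m$. Let $c$ be a loop which follows a fixed path from a base point to a small positive circle around $p_j$, runs around the circle and comes back. Then the force and the monodromy of $f_m$ satisfy
$$F_{j,m}=|F_{j,m}|\big(N(p_j)+o(1)\big),\qquad M_\pi(c)=1-|F_{j,m}|\big(\nu(p_j)+o(1)\big).$$
Here $\nu=P_\pi NP_\pi^{-1}$ is computed for $f$ along the path, with $P_\pi=1$ at the base point.
\end{proposition}
Proof: we keep the notations of Claim \ref{claim-shell}, with $z_0=p_j$, and let $\rho=r/4$. By the Implicit Function Theorem, there is a CMC-1 graph $g_m$ over the full disk $|y|\leq\rho$ with the same boundary values as $v_m$, and $g_m\to v$ smoothly. By the claim, the graph of $g_m+\rho$ lifts to the interior of $W_m$. Translate it downward. By the maximum principle, it cannot touch $\partial W_m$ before it reaches $g_m$. Hence $u_m=g_m-v_m\geq 0$ on any compact subset of the punctured disk, for $m$ large.

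The function $u_m$ solves a linear elliptic equation in divergence form and vanishes on $|y|=\rho$. It is not identically zero, because $F_{j,m}\neq 0$. Let $\xi_m>0$ be its value at a fixed interior point. By the Harnack inequality, $u_m/\xi_m$ subconverges smoothly to a positive solution $u$ of the linearised equation on the punctured disk, with zero boundary values. By B\^ocher's theorem \cite{GS}, $u$ is a multiple of the Green function. So for some $b>0$,
$$u=-b\log|y|+O(1),\qquad\nabla u=-b\,y/|y|^2+o(1/|y|).$$

The graph of $g_m$ has zero force and trivial monodromy. Hence, up to $o(\xi_m)$, the quantities $F_{j,m}$ and $M_\pi(c)-1$ are $\xi_m$ times their first variations in the direction $\dot f=-u\,e_3$. The first variation of the monodromy is $\int_cP_\pi\dot\alpha_\pi P_\pi^{-1}$ (see Appendix A in \cite{T1}), where $\alpha_\pi=-*df$.

Both variations are unchanged when the circle shrinks to $p_j$. On a circle $|y|={\rm const}$, the variation of $*df=-N\times df$ is $(b\,e_3+o(1))\,ds/|y|$, and the variation of $f\times df$ is $o(1)\,ds/|y|$. So the two first variations are $2\pi b\,N(p_j)$ and $-2\pi b\,\nu(p_j)$. The proposition follows.\cqfd

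\section{The phase of an end}
\label{section-phase}
Let $\boL$ be the space of continuous maps from the torus $\R/\Z\times\R/2\pi\Z$ to $\S^3$. A loop in $\boL$ is a map from a $3$-torus to $\S^3$, so it has a degree. The resulting homomorphism $\pi_1(\boL)\to\Z$ is induced by a continuous map
$$\WZ:\boL\to\R/\Z.$$
(On smooth maps, the classical choice is the Wess--Zumino term, that is, the normalised enclosed volume.) The maps with values in the open ball of radius $2$ around $1$ form a contractible open set, on which $\WZ$ has a real lift. Subtracting a cutoff multiple of this lift, we arrange that $\WZ=0$ on all maps with values in the closed ball of radius $1$ around $1$.

Let $c$ be a loop in $\Sigma$ such that $M_\tau(c)\neq-1$ for all $\tau$. For each $\tau$, follow the path $P_\tau$ along $c$ from $1$ to $M_\tau(c)$, and return to $1$ by the minimising geodesic. This defines an element $B_c\in\boL$.

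Let $U\subset\boR_k$ be a contractible, relatively compact open set. It is required to contain the class of $p^0$, the $k$-th roots of unity in cyclic order. We represent each point of $U$ by the configuration whose first three points are those of $p^0$. Let $\gamma_j$ be the circle of spherical radius $\varepsilon$ around $p_j$, with a base point depending continuously on the configuration. The small number $\varepsilon$ will be fixed below.

We represent each $k$-unduloid with conformal type in $U$ by the immersion whose position and frame at the base point of $\gamma_k$ are the standard ones. If $n_j<\pi$, Inequality \eqref{eq-angle} allows us to define the {\em phase}
$$\varphi_j(f)=\WZ(B_{\gamma_j})\in\R/\Z.$$
It depends continuously on $f$, and
\begin{equation}
\label{eq-short}
\varphi_j(f)=0\quad\mbox{ if $f(\gamma_j)$ has length at most $1$.}
\end{equation}

\begin{proposition}
\label{proposition-lift}
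Consider the $k$-unduloids with conformal type in $U$, all $n_j<\pi$, and $n_1+\cdots+n_k<2\pi$. On this set, $\varphi_1+\cdots+\varphi_k$ has a continuous lift $\Lambda$ with values in $\R$.
\end{proposition}
Proof: this set is locally path connected. So it suffices to prove that along any loop of such surfaces, the degrees of the $B_{\gamma_j}$ add up to zero.

Since $U$ is contractible, the family of punctured spheres over $U$ is trivial. So we can choose continuously loops $c_1,\cdots,c_k$ with a common base point, with $c_j$ freely homotopic to $\gamma_j$, together with a contraction of the product $c_1\cdots c_k$. Replacing $\gamma_j$ by $c_j$ does not change the degree. Let
$$g_j=M_\tau(c_1\cdots c_j),\qquad g_0=g_k=1.$$
Each $g_j$ depends only on $\tau$ and on the parameter of the loop of surfaces. It is a map from a $2$-torus to $\S^3$, hence null-homotopic. Therefore $g_{j-1}B_{c_j}$ has the same degree as $B_{c_j}$.

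Now add the $3$-cycles $g_{j-1}B_{c_j}$. The sum is the cycle swept by the path $P_\tau$ along $c_1\cdots c_k$, minus the cycle swept by the geodesic polygon $g_0,g_1,\cdots,g_k$. The first cycle has degree zero because $c_1\cdots c_k$ is contractible. By \eqref{eq-angle}, the polygon has length less than $2\pi$. It starts and ends at $1$, so it never passes through $-1$. The second cycle therefore has degree zero as well.\cqfd

\section{The equations}
\label{section-equations}
Let $\boN$ be the convex set of $n'=(n_1,\cdots,n_{k-1})\in(0,\pi)^{k-1}$ whose sum $|n'|$ is less than $2\pi$. Let $X\subset\boM_k$ be the open set of surfaces with conformal type $p\in U$ and $n'\in\boN$. Define
$$\kappa=\min\left(1,\frac{2\pi-|n'|}{3}\right).$$
Let $\chi$ be a continuous function of $n_k/\kappa$, equal to $1$ if $n_k\leq\kappa$ and to $0$ if $n_k\geq 2\kappa$. Proposition \ref{proposition-lift} applies wherever $n_k\leq 2\kappa$. So we may define a continuous map
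$$G=\chi\Lambda-(\varphi_1+\cdots+\varphi_{k-1}):X\to\R/\Z,$$
and we have
\begin{equation}
\label{eq-G}
G=\varphi_k\quad\mbox{ if }n_k\leq\kappa.
\end{equation}
The phase $\varphi_k$ need not be defined when the last end is cylindrical, but $G$ is defined on all of $X$. We are going to solve the equation $\Psi(f)=(p,n',\frac12)$, where
$$\Psi=(p,n',G):X\to U\times\boN\times\R/\Z.$$
The target is a manifold of dimension $3k-6$.

Over $\overline U$, the distance from $p_k$ to the other punctures is bounded below. By Proposition \ref{proposition-gradient}, we can choose $\varepsilon$ so small that the following holds over $\overline U$. Any $j$-unduloid whose punctures are among $p_1,\cdots,p_{k-1}$ maps $\gamma_k$ to a curve of length at most $\frac12$.

\begin{proposition}
\label{proposition-proper}
Let $f_m\in X$ satisfy $G(f_m)=\frac12$. Assume that $n'(f_m)$ converges to a nonzero vector of $[0,\pi]^{k-1}$ with sum less than $2\pi$. Then $n_k(f_m)$ is bounded away from zero.
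\end{proposition}
Proof: assume that $n_k(f_m)\to 0$ along a subsequence. By Proposition \ref{proposition-limit}, a further subsequence converges to a $j$-unduloid which has no puncture at $p_k$. So $f_m(\gamma_k)$ has length less than $1$ for large $m$. Moreover $n_k(f_m)\leq\kappa$ for large $m$. Then $G(f_m)=0$ by \eqref{eq-short} and \eqref{eq-G}, a contradiction.\cqfd

By Proposition \ref{proposition-proper} and Theorem \ref{theorem-kusner}, the set $\Psi^{-1}(Q\times\{\frac12\})$ is compact for every compact $Q\subset U\times\boN$. So the degree mod 2 of $\Psi$ at $(p,n',\frac12)$ is defined and does not depend on $(p,n')$. We denote it by $\deg\Psi$.

\section{Counting the solutions for small necks}
In this section $k\geq 4$ is a power of $2$, and we prove:
\begin{proposition}
\label{proposition-degree}
For $\varepsilon$ small enough, $\deg\Psi=1$.
\end{proposition}
We compute the degree at $p=p^0$ and $n'=(t,\cdots,t)$, with $t$ small.

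\subsection{The limit spheres}
For $s\in[0,k-1)$, there is a conformal parametrisation $f^s:\Cb\to\S^2$ with inward normal, unique up to rotation, such that
\begin{equation}
\label{eq-balance}
f^s(p_1^0)+\cdots+f^s(p^0_{k-1})+s\,f^s(p_k^0)=0.
\end{equation}
This is the conformal barycenter \cite{DE}, which exists because no point carries half of the total weight. It depends continuously on $s$. We normalise the position of $f^s$ as in Section \ref{section-phase}.

As $s\to k-1$, the points $f^s(p_j^0)$ with $j<k$ all tend to the antipode of $f^s(p_k^0)$. So the cap bounded by $f^s(\gamma_k)$ and containing $f^s(p^0_k)$ fills the sphere. We fix $\varepsilon$ so small that, for $s\in[0,1]$, this cap is smaller than a hemisphere and its boundary has length less than $\frac12$. We then fix $s_1\in(1,k-1)$ such that, for $s\geq s_1$, the cap is larger than a hemisphere and its boundary has length less than $\frac12$.

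Let $g(s)$ be the continuous real lift of $\varphi_k(f^s)$ which vanishes on $[0,1]$.
\begin{claim}
\label{claim-sweep}
$g(s_1)=\pm 1$.
\end{claim}
Proof: the family of circles $f^s(\gamma_k)$ is homotopic, keeping its two ends short, to the family of all parallels of $\S^2$ with base points on one meridian. By \eqref{eq-sphere}, $g(s_1)$ is, up to sign, the degree of the map
$$\S^2\times\R/2\pi\Z\to\S^3,\qquad(x,\tau)\mapsto\exp(-\tau x_0/2)\exp(\tau x/2),$$
where $x_0$ is the base point of the parallel through $x$. Moving $x_0$ along the meridian, we may take $x_0$ constant. The paths $\exp(\tau x/2)$, $0\leq\tau\leq 2\pi$, are the minimising geodesics from $1$ to $-1$, and they cover $\S^3$ once. The map above is the corresponding generator of $\pi_2(\Omega\S^3)$, so its degree is $\pm 1$.\cqfd

\subsection{Reduction to equal necksizes}
Let $C_t$ be the set of $k$-unduloids with conformal type $p^0$ and $n_1=\cdots=n_{k-1}=t$. We write $s=n_k/t$. By \eqref{eq-force}, $s\leq 2(k-1)$ on $C_t$. Hence $G=\varphi_k$ on $C_t$ for small $t$.

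Consider any sequence $f_m\in C_{t_m}$ with $t_m\to 0$. By Proposition \ref{proposition-limit}, a subsequence converges to a constant or to a sphere. In the second case, Proposition \ref{proposition-small} and \eqref{eq-force} give Equation \eqref{eq-balance} with $s=\lim s(f_m)$. The points in that equation are distinct unit vectors, so $s<k-1$, and the limit is $f^s$.

Let $A(f)$ be the area of the complement of the disks bounded by $\gamma_1,\cdots,\gamma_k$. Let $2a_0$ be the minimum of $A(f^s)$ for $s\in[0,s_1]$. The set
$$C_t^*=\{f\in C_t:\ \tfrac12\leq s\leq s_1,\ A(f)\geq a_0\}$$
is compact by Theorem \ref{theorem-kusner}. By the description of the limits just given, the following holds for $t$ small enough.
\begin{enumerate}[(i)]
\item On $C_t^*$, we have $A>a_0$, and $G$ is at distance less than $\frac14$ from $g(s)$ in $\R/\Z$. Moreover $f(\gamma_k)$ has length less than $1$ if $s=\frac12$ or $s=s_1$.
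\item Every $f\in C_t$ with $G(f)=\frac12$ belongs to $C_t^*$. Indeed $f(\gamma_k)$ has length greater than $1$. So the limits of such surfaces are not constant, and are spheres $f^s$ with $1<s<s_1$.
\end{enumerate}
By (i), $G$ has a continuous real lift $\widetilde G$ near $C_t^*$ with $|\widetilde G-g(s)|<\frac14$. On $C_t^*$, this lift equals $0$ where $s=\frac12$ and equals $g(s_1)=\pm1$ where $s=s_1$.

Let $\ell$ be a monotone homeomorphism from $[\frac12,s_1]$ onto the interval between $0$ and $g(s_1)$, with $\ell(\frac12)=0$ and $\ell(1)=g(s_1)/2$. Deform $\widetilde G$ linearly into $\ell(s)$. Throughout the deformation, the equation has no solution in $C_t^*$ with $s=\frac12$ or $s=s_1$. At the end, the equation $\ell(s)=\frac12$ mod $1$ means $n_k=t$.

Hence $\deg\Psi$ is the degree of $\Phi$ at $(p^0,t,\cdots,t)$, restricted to a neighborhood of
$$S_t=\{f\in\Phi^{-1}(p^0,t,\cdots,t):\ A(f)\geq a_0\}.$$
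This set is compact, and it is open in the fiber of $\Phi$.

\subsection{Symmetries}
Let $\sigma$ be the involution of $\boM_k$ which replaces a surface by its mirror image, and let $\rho$ be the cyclic relabelling of the ends. They generate a group $\Z_2\times\Z_k$, which preserves nondegeneracy. The group also acts on the target of $\Phi$, and $\Phi$ is equivariant. The point $(p^0,t,\cdots,t)$ is fixed, so the action on the target is linear in a suitable chart around it. The set $S_t$ is invariant.

A surface fixed by $\sigma$ has an orientation reversing isometry which preserves each end. This isometry induces an anticonformal map of $\Cb$ fixing all punctures, that is, the reflection in a circle. So the isometry is a reflection in a plane and the surface is coplanar. Near $S_t$, the fixed set of $\sigma$ is therefore $\boM'_k$.

By Theorem \ref{theorem-coplanar}, $\boM_k$ is a manifold near $\boM_k'$, and $\boM_k'$ has dimension $2k-3$. The fixed set of $\sigma$ in the target has dimension $(k-3)+k$, which is the same. By Proposition \ref{proposition-smith} in Appendix \ref{appendix-degree}, we may replace $\Phi$ by its restriction to $\boM_k'$.

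Let $q\geq 2$ divide $k$. If a surface in $\boM_k'$ is fixed by the subgroup $\Z_q$ of $\Z_k$, its $k$-point metric has an isometry of order $q$ with an interior fixed point. So its polygon is invariant under a rotation of order $q$. Such polygons are given by $k/q$ points up to rotations about an axis. By Theorem \ref{theorem-coplanar}, the fixed set of $\Z_q$ in $\boM_k'$ thus has dimension $2k/q-1$. In the target the dimension is $(k/q-1)+k/q$, which is again the same.

Since $k$ is a power of $2$, we can apply Proposition \ref{proposition-smith} successively along the chain $\Z_2\subset\Z_4\subset\cdots\subset\Z_k$. We conclude that $\deg\Psi$ is the degree at $t$ of the common necksize, as a function on the curve of fully symmetric surfaces near $S_t$.

This curve is explicit; it is the family found in \cite{GB}. A $k$-point metric fixed by $\rho$ is induced by a meromorphic function $\phi$ whose Schwarzian is a polynomial of degree $k-2$, invariant as a quadratic differential under $z\mapsto e^{2\pi i/k}z$. We may take this polynomial to be $z^{k-2}$, and $\phi(0)=0$. Equivariance gives $\phi''(0)=0$, so the metric is determined by $|\phi'(0)|\in(0,\infty)$.

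Its polygon is regular, with vertices at some distance $\theta\in(0,\pi)$ from $\phi(0)$, and $\theta$ is an equivalent parameter. The common necksize is
$$n(\theta)=2\arcsin\left(\sin\theta\,\sin\frac\pi k\right).$$
For small $t$, the equation $n(\theta)=t$ has exactly two solutions $\theta^\pm$, both simple, with $\theta^-\to 0$ and $\theta^+\to\pi$. Let $f^\pm_t$ be the corresponding surfaces. Their conformal type is $p^0$. One half is parametrised by the unit disk, and $\theta^\pm$ is the distance from $\Pi(0)$ to the boundary values of $\Pi$.

Since $|d\Pi|\leq 2|df|$, a radius of the unit disk ending midway between two punctures has length at least $\theta^+/2$ for $f_t^+$. So $f_t^+$ has no constant limit. It converges to $f^1$ and belongs to $S_t$ for small $t$.

For the sphere $f^1$, centered at the origin, \eqref{eq-sphere} gives $\Pi=2\langle f,e\rangle f-e$ up to rotation. This takes antipodal values at the pole and on the equator. Since $\theta^-\to 0$, no subsequence of $f_t^-$ converges to $f^1$, so $f_t^-\notin S_t$ for small $t$.

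Hence $S_t$ contains exactly one fully symmetric surface, and it is a simple solution. This proves Proposition \ref{proposition-degree}.\cqfd

\section{Proof of Theorem \ref{theorem1}}
Let $p_1,\cdots,p_k$ and $n_1,\cdots,n_{k-1}$ be as in the theorem. Choose a power of two $K\geq\max(k,4)$. Add $K-k$ arbitrary auxiliary punctures, and list $p_k$ last. This gives a point $p\in\boR_K$. We apply the previous sections with $K$ in place of $k$, taking for $U$ a contractible neighborhood of an arc from $p^0$ to $p$.

For small $t>0$, prescribe the necksize $\min(n_j,\pi-t)$ at $p_j$ for $j\leq k-1$, and the necksize $t$ at each auxiliary puncture. These numbers form a point $n'(t)\in\boN$. By Proposition \ref{proposition-degree}, there is a $K$-unduloid $f_t$ with
$$\Psi(f_t)=(p,n'(t),\tfrac12).$$
By Proposition \ref{proposition-proper}, its necksize at $p_k$ stays bounded away from zero as $t\to 0$. By Proposition \ref{proposition-limit}, a subsequence converges to a conformal Alexandrov-embedded CMC-1 immersion. Its ends are exactly at $p_1,\cdots,p_k$, and its necksize at $p_j$ is $n_j$ for $j\leq k-1$.\cqfd

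\section{Proof of Theorem \ref{theorem2}}
Choose loops $c_1,\cdots,c_k$ around the punctures, as in Proposition \ref{proposition-small}, with contractible product. Let $m_j=M_\pi(c_j)$. By \eqref{eq-angle},
$$m_1\cdots m_k=1,\qquad\dist(1,m_j)=n_j.$$
Since $\alpha_\pi=N\times df$, the map $\nu=P_\pi NP_\pi^{-1}$ satisfies
\begin{equation}
\label{eq-nu}
d\nu=P_\pi\,(2\,df+dN)\,P_\pi^{-1}.
\end{equation}

\begin{enumerate}[1.]
\item Assume that such surfaces exist for a sequence $t\to 0$. Then $m_1=m_2=-1$, so $m_3\cdots m_k=1$ and $n_k\leq(k-3)t$. By Proposition \ref{proposition-limit}, a subsequence converges to the cylinder of radius $\frac12$, parametrised by $\C^*$.

The monodromy of the cylinder is central, so $\nu$ is single valued. Along the circle $|z|=1$ we have $dN=-2\,df$, so $\nu$ is a constant unit vector $\nu_0$ there by \eqref{eq-nu}. Proposition \ref{proposition-small} gives
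$$m_3\cdots m_k=1-\big(|F_3|+\cdots+|F_k|\big)\big(\nu_0+o(1)\big)\neq 1,$$
a contradiction.
\medskip

\item Fix $n\in(0,\pi)$ and a conformal type with $p_1=0$ and $p_2=\infty$. Assume that for a sequence $t\to 0$, it carries $k$-unduloids with necksizes
\begin{equation}
\label{eq-wall}
n_1=n+(k-2)t,\qquad n_2=n,\qquad n_3=\cdots=n_k=t.
\end{equation}
Then $m_2\cdots m_k=m_1^{-1}$ is a case of equality in the triangle inequality. So there is a unit vector $a_t$ such that $m_j=\exp(n_ja_t)$ for all $j\geq 2$.

A subsequence converges to the unduloid of necksize $n$, with monodromy $\exp(na)$, where $a=\lim a_t$. By Proposition \ref{proposition-small}, $\nu(p_3)=\nu(p_4)=-a$.

The rotations of the unduloid about its axis act on $\nu$ by rotations commuting with the monodromy, hence fixing $a$. So $\langle\nu,a\rangle$ is a real analytic function of $|z|$. By \eqref{eq-nu}, $\nu$ is not constant. Hence $\nu=\pm a$ only on a discrete set of circles. It follows that $|p_3/p_4|$ belongs to a countable set which depends only on $n$.

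Choose the conformal type so that this fails. Then the necksizes \eqref{eq-wall} do not occur for small $t$. By Theorem \ref{theorem-kusner}, the image of $\Phi$ is closed, so they still do not occur after $n_1$ is decreased slightly. The resulting numbers have the required properties.\cqfd
\end{enumerate}

\appendix
\section{The degree mod 2}
\label{appendix-degree}
Counting mod 2 on real analytic moduli spaces goes back, in this context, to \cite{GKS1,Ku}. We give the version that we need, since $\boM_k$ is not known to be a manifold. Homology is Borel--Moore homology with coefficients in $\Z_2$.

Let $d=3k-6$. Let $Z_0\subset\boM_k$ be the set of nondegenerate surfaces, which is a $d$-manifold, and let $Z$ be its closure. Locally, $\boM_k$ is the zero set of an analytic map $h$, and $Z_0$ is the subset where $h$ is a submersion.

In the complexified zero set, keep the irreducible components on which $h$ is generically a submersion. They have complex dimension $d$. Their real points form an analytic subset $Y$ of $\boM_k$ which contains $Z_0$, and $Y\setminus Z_0$ has dimension less than $d$. By \cite{BH}, $Y$ has a fundamental class, and this class is carried by $Z$.

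A class of degree $d$ on an open subset of $Z$ is determined by its restriction to $Z_0$. So the local classes glue to a class $[Z]\in H_d(Z)$. It is invariant under every homeomorphism of $\boM_k$ which preserves $Z_0$.

Let $\phi$ be a continuous map from an open subset of $\boM_k$ to a $d$-manifold, and let $y$ be a point with compact fiber. The degree of $\phi$ at $y$ is the value on $[Z]$ of the pull-back of the local orientation class at $y$. It depends only on a neighborhood of the fiber, is additive, and vanishes if the fiber is empty. It is invariant under deformations of $(\phi,y)$ for which the union of the fibers is compact. For maps between manifolds, the same definition gives the usual degree mod 2.

\begin{proposition}
\label{proposition-smith}
Let $V$ be a $d$-manifold, or an open subset of $\boM_k$ with $d=3k-6$. Let $\iota$ be an involution of $V$, which in the second case preserves $Z_0$ and has all its fixed points in $Z_0$. Assume that $\iota$ is smooth near its fixed set $V^\iota$. Let $\iota$ also act linearly on $\R^d$, with a fixed space of the same dimension as $V^\iota$. If $\phi:V\to\R^d$ is continuous and equivariant and $\phi^{-1}(0)$ is compact, then $\phi$ and its restriction $V^\iota\to(\R^d)^\iota$ have the same degree at $0$.
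\end{proposition}
Proof: perturb $\phi$ equivariantly near $V^\iota\cap\phi^{-1}(0)$ so that it is smooth there and $0$ is a regular value of its restriction to $V^\iota$. At each of the finitely many zeros in $V^\iota$, the differential splits into a tangential and a normal block. The normal block is a square matrix, by the assumption on dimensions, and a further equivariant perturbation makes it invertible. These zeros are then isolated, and each contributes $1$ to both degrees.

The other zeros form a compact subset of $V\setminus V^\iota$. Let $\pi$ be the quotient map of this open set by $\iota$, which is a double cover. Then $\phi$ defines a section of a vector bundle of rank $d$ over the quotient. Its compact zero set gives an Euler class $e$ with compact support. The contribution of these zeros to the degree is
$$\langle\pi^*e,[Z]\rangle=\langle e,\pi_*[Z]\rangle,$$
where $[Z]$ is the fundamental class if $V$ is a manifold. The class $\pi_*[Z]$ vanishes, because each point of the manifold part of $\pi(Z)$ is covered twice.\cqfd

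\end{document}
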